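# A short proof of the Margulis–Mohammadi theorem on inhomogeneous quadratic forms of signature (2,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quantitative Oppenheim theorem for Diophantine inhomogeneous quadratic forms of signature (2,2). The homogeneous theorem of Eskin, Margulis and Mozes is a special case and is not used. Escape of mass is controlled by a Farey-type gap lemma and Kleinbock–Margulis nondivergence, with no Margulis inequality and no analysis of quasi-null subspaces.

## 1. Introduction

Let $Q$ be a real quadratic form of signature $(2,2)$, let $\xi\in\mathbb R^4$, and put $Q_\xi(x)=Q(x+\xi)$. A *plane* is a two-dimensional linear subspace, and it is *null* if $Q$ vanishes on it. A nondegenerate integral form is *split* if it vanishes on a rational plane. We use the definitions of [MM].

* $Q_\xi$ is *irrational* if $Q$ is not proportional to a rational form or $\xi\notin\mathbb Q^4$.
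* $Q$ is *EWAS* (extremely well approximable by split forms) if for every $N$ there are a split integral form $Q'$ and a real $q\ge2$ with $\|Q-Q'/q\|\le q^{-N}$.
* $\xi$ is *Diophantine* if there are $C,\kappa>0$ such that $\max_i|\xi_i-p_i/q_i|>C\delta^\kappa$ for all $0<\delta<1$ and all integers $p_i,q_i$ with $0<|q_i|<1/\delta$.
* $x\in\mathbb Z^4$ is *exceptional* if $x+\xi$ lies in a rational null plane. These are exactly the integer points of the exceptional subspaces of [MM].

Let $\Omega=\{v:\|v\|<\nu(v/\|v\|)\}$, where $\nu$ is continuous on the unit sphere. The constant $\lambda_{Q,\Omega}$ is defined by
$$T^{-2}\operatorname{vol}\{x\in T\Omega: a<Q_\xi(x)<b\}\to\lambda_{Q,\Omega}(b-a).$$

**Theorem 1** (Margulis–Mohammadi [MM, Theorem 1.9]). *Suppose that $Q_\xi$ is irrational, and that either $Q$ is not EWAS or $\xi$ is Diophantine. Then for all $a<b$, as $T\to\infty$,*
$$T^{-2}\,\#\{x\in\mathbb Z^4\cap T\Omega:\ x\text{ is not exceptional},\ a<Q_\xi(x)<b\}\to\lambda_{Q,\Omega}(b-a).$$

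This is the principal theorem of [MM], and the one that gives the application to flat tori with Aharonov–Bohm flux. We do not discuss the other signatures treated there.

### Previous proofs

The reduction of such counting problems to equidistribution of Siegel transforms is due to Dani–Margulis [DM] and Eskin–Margulis–Mozes [EMM1], and we follow it. The difficulty is to show that the cusp contributes nothing.

* Eskin, Margulis and Mozes [EMM2] proved the case $\xi=0$. They divide rational planes into quasi-null planes and the rest. They count the former and treat the latter by an intricate covering argument with rectangles.
* Margulis and Mohammadi [MM] use both of those results and the moment estimates of [EMM1]. They add an analysis of translates of quasi-null planes and a count of such planes based on mixing. We know of no other proof of the full theorem.
* Kim and Oh [KO] gave a streamlined proof for $\xi=0$ in 2026, following Kim [K]. It combines a modified height, an auxiliary height, a Margulis inequality outside an exceptional set, an avoidance estimate, a stopping-time iteration, and a separate treatment of quasi-null planes.

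Marklof [M] had earlier treated $Q=x_1^2+x_2^2-x_3^2-x_4^2$ with special shifts. Error terms are known for special families [SV, LMW].

### What is new

The proof is new. Its core is a pair of estimates for the set of parameters at which the lattice, at time $T$, has a rational plane of covolume at most $\delta$.

1. For every lattice this set has measure $O(\delta)$ (Proposition 3).
2. Under either Diophantine hypothesis, the part that affects the count has measure $O\big(\delta\min(\delta^{-1},\delta T)^{-c}\big)$ (Proposition 6).

To prove them we run just one of the two $\mathrm{SL}_2$ factors of $\mathrm{SO}(2,2)$ backwards, until the plane has covolume about $1$. Two such planes at rescaled distance $h$ then have wedge product of size about $h^2$. This product is an integer, so either $h=O(\delta)$ or $|h|\gg1$, as in the spacing of Farey fractions. This yields the critical factor $\delta$ with no loss, and after that any power saving suffices.

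Both Diophantine hypotheses give such a saving through a single lemma, Lemma 5. It dilates an invariant direction before applying nondivergence. That device goes back to [EMM2, §10], and related avoidance estimates appear in [K, KO].

All planes are treated alike, and no result of [EMM1], [EMM2], [MM] or [KO] is used. The inputs are the theorems of Ratner and Shah for bounded test functions, Kleinbock–Margulis nondivergence, Borel density, and classical geometry of numbers.

## 2. Notation and tools

Throughout, $B\subset\mathbb R^2$ is an arbitrary fixed disc centred at $0$, and $|E|$ is the area of $E\subset\mathbb R^2$. The letter $c$ denotes a positive exponent that may decrease from line to line. Constants may depend on fixed data, such as $B$, the initial lattice, $\xi$ and the test functions. They do not depend on $S,T,X,K,R,M,\delta,\varepsilon$.

### 2.1. Representations

Let $H=\mathrm{SL}_2(\mathbb R)^2$. Its irreducible representations are the spaces $P_{ij}$ of polynomials of degree at most $i$ in $s_1$ and at most $j$ in $s_2$. We norm them by the largest absolute value of a coefficient.

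Let $u(r)$, for $r\in\mathbb R^2$, be the unipotent element acting by $p(s)\mapsto p(s+r)$. Put $g_r^{S,T}=a(S,T)u(r)$, where $a(S,T)$ is the diagonal element for which
$$(g_r^{S,T}p)(s)=S^{i/2}T^{j/2}\,p(r_1+s_1/S,\ r_2+s_2/T).\tag{1}$$
Write $g_r^T=g_r^{T,T}$. We have
$$g^{S,T}_{r+(h_1/S,\,h_2/T)}=u(h_1,h_2)\,g_r^{S,T}.\tag{2}$$
The constant term in (1) is $S^{i/2}T^{j/2}p(r)$. Decomposing a representation $V$ into irreducibles therefore gives, for $S,T\gg1$,
$$\sup_{r\in B}\|g_r^{S,T}v\|\gg\|v\|+\min(S,T)^{1/2}\operatorname{dist}(v,V^H)\qquad(v\in V).\tag{3}$$
Here "$\gg1$" means bounded below by a fixed positive constant.

Identify $\mathbb R^4$ with $P_{11}$ by $x=x_0+x_1s_1+x_2s_2+x_3s_1s_2$. After scaling $Q$ and changing coordinates, we may assume that
$$Q(x)=x_0x_3-x_1x_2$$
and that $\mathbb Z^4$ has become a unimodular lattice $\Lambda$. The words "rational" and "integral" now refer to $\Lambda$. The group $H$ preserves $Q$ and the pairing $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. Also
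$$g_r^Tx=\big(Tx(r),\ x_1+x_3r_2,\ x_2+x_3r_1,\ x_3/T\big).\tag{4}$$

Identify $\wedge^2\mathbb R^4$ with $P_{20}\oplus P_{02}$, with the maximum norm, by
$$x\wedge y\mapsto(x\,\partial_2y-y\,\partial_2x,\ \ x\,\partial_1y-y\,\partial_1x).$$
This is compatible with (1). In Plücker coordinates, $v$ corresponds to $(v^+,v^-)$, where
$$v^+=v_{02}+(v_{03}+v_{12})s_1+v_{13}s_1^2,\qquad v^-=v_{01}+(v_{03}-v_{12})s_2+v_{23}s_2^2.$$
Since $v\wedge v=2(v_{01}v_{23}-v_{02}v_{13}+v_{03}v_{12})$, we have $2\,v\wedge v=\operatorname{disc}v^+-\operatorname{disc}v^-$. Polarizing,
$$2\,v\wedge w=[v^+,w^+]-[v^-,w^-],\qquad [p,q]:=p_1q_1-2p_0q_2-2p_2q_0,\tag{5}$$
where $p_i,q_i$ are the coefficients of degree $i$.

### 2.2. The Diophantine hypotheses

Under the hypotheses of Theorem 1 there is $N>0$ such that one of the following holds for all large $R$.

**(D1)** If $Q'$ is a nonzero integral form vanishing on a rational plane, and $q$ is real with $|q|\le R$, then $\|Q'-qQ\|>R^{-N}$.

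**(D2)** If $q$ is an integer with $0<|q|\le R$, then $\operatorname{dist}(q\xi,\Lambda)>R^{-N}$.

Indeed, if $\xi$ is Diophantine, (D2) holds with $N=\kappa+1$. If the EWAS condition fails for the exponent $N_0$, take $N=N_0+1$ and suppose that $(Q',q)$ violates (D1). Then $|q|\gg1$, since $\|Q'\|\gg1$. After multiplying the pair by a bounded integer we have $2\le q\ll R$ and $\|Q-Q'/q\|\ll R^{-N_0-1}$. For large $R$ the form $Q'$ is then nondegenerate, hence split, and this contradicts the choice of $N_0$. The spare power of $R$ also absorbs the constants from our normalization.

### 2.3. Geometry of numbers

Let $\Delta$ be a lattice of rank $n$ with successive minima $\lambda_1\le\dots\le\lambda_n$. Let $1/\alpha_k(\Delta)$ be the least norm of a nonzero wedge product of $k$ vectors of $\Delta$. Put $\alpha=\max(1,\alpha_1,\dots,\alpha_n)$.

We use the following classical consequences of Minkowski's theory (see [C]). First, $\alpha_k\asymp(\lambda_1\cdots\lambda_k)^{-1}$. Second, the unit ball contains $\asymp\alpha(\Delta)$ points of $\Delta$. Hence any translate of $\Delta$ has $O(\alpha(\Delta))$ points in a set of bounded diameter.

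Finally, for unimodular $\Delta\subset\mathbb R^4$, let $\Delta^*$ be its dual under $\langle\,,\rangle$. Then $(g\Delta)^*=g\Delta^*$ for $g\in H$, and
$$\alpha_1(\Delta^*)\asymp\alpha_3(\Delta)\asymp\lambda_4\ge(\lambda_3\lambda_4)^{1/2}\asymp\alpha_2(\Delta)^{1/2}.\tag{6}$$

### 2.4. Two quoted theorems

**Nondivergence** ([KM, Theorem 5.2], with [BKM, Lemma 3.2]). *Let $\Gamma$ be a lattice in $\mathbb R^n$, let $\Phi:\mathbb R^2\to\mathrm{GL}_n(\mathbb R)$ be polynomial of degree at most $d$, and let $\rho>0$. Suppose that $\sup_{r\in B}\|\Phi(r)\omega\|\ge\rho$ for every nonzero wedge product $\omega$ of vectors of $\Gamma$. Then*
$$|\{r\in B:\lambda_1(\Phi(r)\Gamma)\le\varepsilon\}|\ll\varepsilon^c,$$
*with constants depending only on $n,d,\rho,B$.*

By (3), the hypothesis holds for $\Phi(r)=g_r^{S,T}$ and any fixed lattice $\Gamma$ in any representation of $H$. Since $\alpha\ll1+\lambda_1^{-n}$, we obtain, for $S,T\gg1$,
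$$|\{r\in B:\lambda_1(g_r^{S,T}\Gamma)\le\varepsilon\}|\ll\varepsilon^c,\qquad\int_B\alpha(g_r^{S,T}\Gamma)^c\,dr\ll1.\tag{7}$$

Let $\mathcal X=(\mathrm{SL}_4(\mathbb R)\ltimes\mathbb R^4)/(\mathrm{SL}_4(\mathbb Z)\ltimes\mathbb Z^4)$ be the space of translates of unimodular lattices. We also write $H$ for its image in $\mathrm{SL}_4(\mathbb R)$.

**Equidistribution** (Ratner [R]; Shah [Sh, Theorem 1.4]). *For $\mathbf x\in\mathcal X$ there is a closed connected subgroup $F\supset H$ such that $\overline{H\mathbf x}=F\mathbf x$, and this orbit carries an $F$-invariant probability measure $\mu$. For $\varphi\in C_c(\mathcal X)$ and $\psi\in C_c(\mathbb R^2)$,*
$$\int\varphi(g_r^T\mathbf x)\psi(r)\,dr\to\int\varphi\,d\mu\int\psi\qquad(T\to\infty).$$

Shah's theorem applies because $u(\mathbb R^2)$ is the expanding horospherical subgroup of $a(2,2)$ in $H$ and lies in no proper normal subgroup of $H$. It gives the limit along $T=2^n$. The full limit follows because the compact family $\{a(t,t):1\le t\le2\}$ preserves $\mu$.

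## 3. The gap lemma

In this section $\Lambda$ is any unimodular lattice, $T\ge1$, and $\delta>0$ is small. The two propositions are trivial when $\delta\gg1$.

Call a nonzero $v\in\wedge^2\Lambda$ a *witness* for $r\in B$ if $\|g_r^Tv\|\le\delta$. Every $r$ with $\alpha_2(g_r^T\Lambda)\ge1/\delta$ has a witness.

For a witness, (1) shows that $v^+$ and its derivative have absolute value at most $\delta$ at $r_1$, and that its quadratic coefficient satisfies $|v_2^+|\le\delta T$. The same holds for $v^-$ at $r_2$. Since $\|v\|\gg1$ and $\delta$ is small, either $|v_2^+|\gg1$ or $|v_2^-|\gg1$. Exchanging $s_1$ and $s_2$ exchanges these cases, so here and in §4 we treat only the first.

For $K=1,2,4,\dots$ put
$$X=\delta T/K,\qquad E_K=\{r\in B:\ r\text{ has a witness with }X/2<|v_2^+|\le X\}.$$
We need only those $K$ for which $X\gg1$. A *cell* is a horizontal segment $[\frac{j}{2X},\frac{j+1}{2X})\times\{r_2\}$ with $j\in\mathbb Z$. All cells meeting $B$ lie in a fixed larger disc $B'$.

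**Lemma 2** (gap lemma). *For every cell $I$ and every $\tilde r\in I$,*
$$\frac{\operatorname{length}(E_K\cap I)}{\operatorname{length}(I)}\ll\delta\,\min\Big\{1,\ K^{-1/2}\,\alpha\big(g_{\tilde r}^{X,T}\wedge^2\Lambda\big)\Big\}.$$

*Proof.* We consider only witnesses with $X/2<|v_2^+|\le X$. If $v$ is such a witness for $r$, then by (1) and $X/T\le\delta$,
$$g_r^{X,T}v=(p,\bar p),\qquad \tfrac12<|p_2|\le1,\quad|p_1|\le\delta,\quad|p_0|\le\delta^2,\quad\|\bar p\|\le\delta.\tag{8}$$
Suppose that $r$ and $r'=r+(h/X,0)$ both lie in $E_K\cap I$, so that $|h|\le\frac12$. Let $w$ be a witness for $r'$, and write $g_{r'}^{X,T}w=(q,\bar q)$ as in (8). By (2), $g_r^{X,T}w=(q(s_1-h),\bar q)$. The wedge product is $H$-invariant, so (5) gives
$$v\wedge w=-p_2q_2h^2+(p_2q_1-p_1q_2)h+\tfrac12[p,q]-\tfrac12[\bar p,\bar q].$$
Hence
$$|v\wedge w+p_2q_2h^2|\le2\delta|h|+5\delta^2.$$
For $\delta\le\frac1{10}$ this implies $|v\wedge w|<1$. But $v\wedge w$ is an integer, so it is zero. Therefore $h^2/4\le2\delta|h|+5\delta^2$, that is, $|h|\le10\delta$. Thus $E_K\cap I$ has diameter at most $10\delta/X$, which proves the first bound.

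By (8) and (2), every witness for a point of $I$ satisfies $\|g_{\tilde r}^{X,T}v\|\ll1$. So there are $O(\alpha(g_{\tilde r}^{X,T}\wedge^2\Lambda))$ of them. Each is a witness only where $|v^+(r_1)|\le\delta/T$. As $|v_2^+|>X/2$, this set of $r_1$ has length $\ll(\delta/(TX))^{1/2}=\delta K^{-1/2}/X$. This proves the second bound. ∎

**Proposition 3.** *We have $|E_K|\ll\delta K^{-c}$. Consequently*
$$|\{r\in B:\alpha_2(g_r^T\Lambda)\ge1/\delta\}|\ll\delta.$$

*Proof.* Integrate Lemma 2 over the cells, and use $\min(1,t)\le t^c$ and (7):
$$|E_K|\ll\delta K^{-c/2}\int_{B'}\alpha(g_r^{X,T}\wedge^2\Lambda)^c\,dr\ll\delta K^{-c/2}.$$
Now sum over $K$. ∎

Short vectors are handled by the second half of the same argument.

**Proposition 4.** *For $k=1,3$ we have $|\{r\in B:\alpha_k(g_r^T\Lambda)\ge1/\delta\}|\ll\delta^{3/2}$.*

*Proof.* Call $\sigma\in(0,1)$ *admissible* if $\sup_{T\ge1}\int_B\alpha(g_r^T\Lambda)^\sigma dr<\infty$ for every $B$ and every unimodular $\Lambda$. By compactness, the bound then holds for $T\gg1$. By (7), small $\sigma$ are admissible.

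We show that an admissible $\sigma$ gives the asserted estimate with exponent $2\sigma$ in place of $3/2$. Together with Proposition 3, this makes every $\sigma'<\min(2\sigma,1)$ admissible. After finitely many steps $3/4$ is admissible, and the proposition follows. By (6) it is enough to treat $k=1$.

Let $0\ne x\in\Lambda$ and $r\in B$ satisfy $\|g_r^Tx\|\le\delta$. By (4), $1\ll|x_3|\le\delta T$. So $X/2<|x_3|\le X$ for some $X=\delta T/K\gg1$ as above. Let $E'_K$ be the set of $r$ that arise with a given $K$.

For fixed $x$, use the variables $t_1=(x_1+x_3r_2)/\delta$ and $t_2=(x_2+x_3r_1)/\delta$. By (4) and $Q(g_r^Tx)=Q(x)$,
$$|t_1|,|t_2|\le1,\qquad|t_1t_2+\delta^{-2}Q(x)|=\delta^{-2}|x_3\,x(r)|\le1/K.$$
This region has area $O(K^{-1/2})$, as one sees by separating the cases $|t_1|\le K^{-1/2}$ and $|t_1|>K^{-1/2}$. So each $x$ accounts for a set of $r$ of area $O(\delta^2K^{-1/2}X^{-2})$.

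Tile $\mathbb R^2$ by squares of side $1/X$. Since $\|g_r^Xx\|\le1$, (2) gives $\|g_{\tilde r}^Xx\|\ll1$ for every $\tilde r$ in the square containing $r$. So only $O(\alpha(g_{\tilde r}^X\Lambda))$ vectors $x$ contribute to that square. Summing over the squares, and enlarging $B'$ if necessary,
$$|E'_K|\ll\int_{B'}\min\{1,\ \delta^2K^{-1/2}\alpha(g_r^X\Lambda)\}\,dr\ll(\delta^2K^{-1/2})^\sigma.$$
The sum over $K$ is $O(\delta^{2\sigma})$. ∎

## 4. The Diophantine saving

**Lemma 5.** *Let $W$ be $P_{11}$ or $P_{22}$. Fix a lattice $\Gamma\subset W\oplus\mathbb R$ and a number $A\ge40$. Let $R$ be large and $S,T\ge R^A$. Say that $(w,z)\in\Gamma$ is small at $r$ if*
$$\|g_r^{S,T}w\|\le R,\qquad|z|\le R^{-A}.$$
*Then one of the following holds.*

*(a) The set of $r\in B$ at which some nonzero vector is small has area $O(R^{-c})$.*

*(b) There is a nonzero linear form $\phi(w,z)=e(w)+qz$, integer-valued on $\Gamma$, with $|q|\ll R^{18}$ and $\|e\|\ll R^{18-A}$, that vanishes on every vector that is small at some $r\in B$.*

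*Proof.* Put $m=\dim W\le9$, $g_r=g_r^{S,T}$, and
$$\Phi(r)(w,z)=R^{-2}(g_rw,\ R^Az).$$
This map sends vectors that are small at $r$ to vectors of norm at most $1/R$. If the nondivergence hypothesis holds with $\rho=1$, we get (a).

Otherwise it fails for a nonzero wedge product $\omega$ of $k$ vectors of $\Gamma$, where $1\le k\le m+1$. Write $\omega=\omega'+\omega''\wedge(0,1)$ with $\omega'\in\wedge^kW$ and $\omega''\in\wedge^{k-1}W$. Then
$$\sup_B\|g_r\omega'\|\ll R^{2k},\qquad\sup_B\|g_r\omega''\|\ll R^{2k-A}.\tag{9}$$
By (3), $\|\omega'\|\ll R^{2k}$ and $\|\omega''\|\ll R^{2k-A}$. Since $\|\omega\|\gg1$, it follows that $\|\omega'\|\gg1$. In particular $k\le m$.

Suppose that $k<m$. As $W$ is irreducible, $H$ fixes no nonzero decomposable vector of $\wedge^kW$. The decomposable unit vectors form a compact set, so they stay a positive distance from $(\wedge^kW)^H$. The vector $\omega'$ is decomposable, being the projection of $\omega$. So (3) and (9) give $R^{A/2}\ll R^{2k}\le R^{16}$, which is false for large $R$.

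Hence $k=m$. Put $\phi(\gamma)=\omega\wedge\gamma/\operatorname{covol}(\Gamma)$, a nonzero form that is integer-valued on $\Gamma$. Up to fixed factors,
$$q=\omega'\in\wedge^mW=\mathbb R,\qquad e(w)=\omega''\wedge w=g_r\omega''\wedge g_rw.$$
This gives the bounds on $q$ and $e$. If $\gamma$ is small at some $r\in B$, then (9) gives $|\phi(\gamma)|\ll R^{19-A}$. So the integer $\phi(\gamma)$ is zero. ∎

**Proposition 6.** *Assume (D1) or (D2), and let $D\subset\mathbb R^4$ be a fixed ball. For $T\ge1$ and $0<\delta<1$, the set*
$$E=\{r\in B:\ \alpha_2(g_r^T\Lambda)\ge1/\delta,\ \ g_r^T(\Lambda+\xi)\cap D\ne\emptyset\}$$
*satisfies $|E|\ll\delta\min(\delta^{-1},\delta T)^{-c}$.*

*Proof.* Put $A=40+20N$, and define $R$ by $R^{3A}=\min(\delta^{-1},\delta T)$. We must show that $|E|\ll\delta R^{-c}$. By Proposition 3 we may assume that $R$ is large, and we may discard the sets $E_K$ with $K>R^{1/5}$.

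Fix one of the $O(\log R)$ remaining values of $K$. Note that $T\ge X=\delta T/K\ge R^A$. Let $\tilde E\subset B'$ be the union of the cells meeting $E\cap E_K$. By Lemma 2, $|E\cap E_K|\ll\delta|\tilde E|$. So it suffices to prove that
$$|\tilde E|\ll R^{-c}.$$
We use Lemma 5 on $B'$, with $S=X$. Given $\tilde r\in\tilde E$, choose $r\in E$ in the same cell. By (1) and (2),
$$\|g_{\tilde r}^{X,T}x\|\ll(T/X)^{1/2}\|g_r^Tx\|=(K/\delta)^{1/2}\|g_r^Tx\|\qquad(x\in\mathbb R^4).\tag{10}$$

*Case (D2).* Take $W=P_{11}$ and
$$\Gamma=\{(\ell,z):\ \ell\in\Lambda^*,\ z\in\langle\ell,\xi\rangle+\mathbb Z\}.$$
By (6) there is a nonzero $\ell\in\Lambda^*$ with $\|g_r^T\ell\|\ll\delta^{1/2}$. Choose $y\in\Lambda+\xi$ with $g_r^Ty\in D$. Then
$$|\langle\ell,y\rangle|=|\langle g_r^T\ell,g_r^Ty\rangle|\ll\delta^{1/2},\qquad\|g_{\tilde r}^{X,T}\ell\|\ll K^{1/2}.$$
So $(\ell,\langle\ell,y\rangle)\in\Gamma$ is small at $\tilde r$, and alternative (a) gives the required bound.

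Alternative (b) is impossible. To see this, write $\phi(\ell,z)=\langle\ell,e\rangle+qz$ with $e\in\mathbb R^4$. Integrality means that $q\in\mathbb Z$ and $q\xi+e\in\Lambda$. If $q=0$, then $e$ is a very short vector of $\Lambda$, so $\phi=0$. If $q\ne0$, the bounds in (b) contradict (D2) with $R^{20}$ in place of $R$.

*Case (D1).* Take $W=P_{22}$. For $x,x'\in P_{11}$ put
$$\gamma(x,x')=(xx',\ \langle x,x'\rangle),$$
where $xx'$ is the product of polynomials. This defines an isomorphism $\operatorname{Sym}^2P_{11}\to P_{22}\oplus\mathbb R$. Indeed, both spaces have dimension $10$, multiplication is onto, and $\gamma(1,s_1s_2)-\gamma(s_1,s_2)=(0,2)$. So the vectors $\gamma(x,x')$ with $x,x'\in\Lambda$ generate a lattice $\Gamma$.

By (7) we may discard those $\tilde r$ with $\lambda_1(g_{\tilde r}^{X,T}\Lambda)\le R^{-1/5}$. For the others, (10) gives $\lambda_1(g_r^T\Lambda)\gg R^{-1/5}(\delta/K)^{1/2}$. The lattice $g_r^T\Lambda$ has $\lambda_1\lambda_2\ll\delta$, so there are independent $x,x'\in\Lambda$ with
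$$\|g_r^Tx\|,\ \|g_r^Tx'\|\ll R^{1/5}(\delta K)^{1/2}.$$
All pairings among $x,x'$ are therefore $O(R^{3/5}\delta)$. By (10), the images of $x,x'$ under $g_{\tilde r}^{X,T}$ have norm $\ll R^{1/5}K\le R^{2/5}$. The action (1) respects products, so $\gamma(x,x)$, $\gamma(x,x')$ and $\gamma(x',x')$ are all small at $\tilde r$. Again (a) gives the required bound.

If (b) holds, no such $\tilde r$ exists. Otherwise
$$Q'(y)=\phi(\gamma(y,y))=2qQ(y)+e(y^2)$$
would be a nonzero integral form vanishing on the plane spanned by $x$ and $x'$. The bounds in (b) would then contradict (D1) with $R^{20}$ in place of $R$. ∎

## 5. Convergence of Siegel transforms

Assume the hypotheses of Theorem 1. Let $Y$ be the set of points of $\Lambda+\xi$ that lie in no rational null plane. Let $f$ be continuous with compact support in $\{x_3\ne0\}$, and put
$$Z_T(r)=\sum_{y\in Y}f(g_r^Ty),\qquad\hat f(\mathbf x)=\sum_{y\in\mathbf x}f(y)\quad(\mathbf x\in\mathcal X).$$
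For $y_3\ne0$ write $\theta(y)=(-y_2/y_3,\,-y_1/y_3)$. By (4), if $r\in B$ and $f(g_r^Ty)\ne0$, then
$$\|y\|\ll T,\qquad|Q(y)|\ll1,\qquad r=\theta(y)+O(1/T).\tag{11}$$

**Proposition 7.** *For every $\psi\in C_c(\mathbb R^2)$, we have $\int Z_T\psi\,dr\to\int f\int\psi$ as $T\to\infty$.*

*Proof.* We may assume that $f,\psi\ge0$ and that $\psi$ is supported in $B$.

**Step 1: the cusp.** Write $\alpha=\alpha(g_r^T\Lambda)$, and similarly $\alpha_k$. We claim that for large $M$,
$$\limsup_{T\to\infty}\int_{B\cap\{\alpha>M\}}Z_T\,dr\ll M^{-c}.\tag{12}$$
We have $Z_T\ll\alpha$. By Proposition 4, the part where $\alpha=\alpha_1$ or $\alpha=\alpha_3$ contributes $O(M^{-1/2})$. By Proposition 6, the part where $\alpha=\alpha_2\le T/M$ contributes
$$\ll\sum_{\substack{\delta=2^{-j}\\ M/T\le\delta\le2/M}}\big(\delta^c+(\delta T)^{-c}\big)\ll M^{-c}.$$

In the remaining part there is a nonzero $v=x\wedge x'$, with $x,x'\in\Lambda$, such that $\|g_r^Tv\|<M/T$. Every $y$ contributing to $Z_T(r)$ then satisfies $\|g_r^T(v\wedge y)\|\ll M/T$. The inverse of $g_r^T$ has norm $O(T)$ on both $\wedge^2\mathbb R^4$ and $\wedge^3\mathbb R^4$. Hence $\|v\|\ll M$ and $\|v\wedge y\|\ll M$. So $y$ lies in one of finitely many affine planes $y'+L$, with $y'\in Y$ and $L$ rational. This finite family depends on $M$ but not on $T$.

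The form $Q$ is not constant on $y'+L$. If it were, $L$ would be null and $y'\in L^\perp=L$, contrary to $y'\in Y$. Slice $y'+L$ into lines in a rational direction on which the top-degree part of $Q|_{y'+L}$ is nonzero. On these lines $Q$ has degree $1$ or $2$ and a fixed leading coefficient. So each line contains $O_M(1)$ points of $Y$ with $|Q|\ll1$.

Thus only $O_M(T)$ points of these affine planes satisfy (11), and each contributes $O(T^{-2})$ to the integral. Their total contribution tends to zero, which proves (12).

**Step 2: exceptional planes.** Null vectors are the products of a polynomial in $s_1$ and a polynomial in $s_2$. Null planes form two families, obtained by fixing one factor or the other. Distinct planes of the same family are complementary.

Suppose that three rational planes of one family meet $\Lambda+\xi$. In suitable rational coordinates $(w,w')\in\mathbb R^2\times\mathbb R^2$ they are $w=0$, $w'=0$ and $w=w'$. Then $Q$ is a multiple of $\det(w,w')$. Also $\xi$ is rational, since $\Lambda+\xi$ meets the first two planes. This contradicts irrationality.

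So at most four rational null planes meet $\Lambda+\xi$. On each of them one coordinate of $\theta$ is constant, wherever $\theta$ is defined. By (11),
$$Z_T(r)=\hat f(g_r^T(\Lambda+\xi))\quad\text{for all }r\in B\text{ outside a set of area }O(1/T).\tag{13}$$

**Step 3: the mean value.** Let $F$ and $\mu$ be given by the equidistribution theorem for $\mathbf x=\Lambda+\xi$. We claim that
$$\int\hat f\,d\mu=\int f.\tag{14}$$
The Lie algebra of $\mathrm{SL}_4(\mathbb R)\ltimes\mathbb R^4$ is $(P_{20}\oplus P_{02})\oplus P_{22}\oplus P_{11}$, where the bracketed term is the Lie algebra of $H$. The summands are pairwise non-isomorphic. So either $F$ contains all translations, or $F$ is $H$ or $\mathrm{SL}_4(\mathbb R)$. In the first case, (14) follows by integrating first over the translates of each lattice.

In the other cases, the stabilizer of $\Lambda+\xi$ is a lattice in $F$. By Borel's density theorem [Bo], it has the same fixed vectors as $F$ in every finite-dimensional representation. Its elements $\gamma$ preserve $\Lambda$ and satisfy $(\gamma-1)\xi\in\Lambda$. They have no common nonzero fixed vector in $\mathbb R^4$. So $\xi$ is the unique solution of a rational linear system, and is rational.

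If $F=H$, the line $\mathbb RQ$ of forms fixed by the stabilizer is also rational, contrary to irrationality. So $F=\mathrm{SL}_4(\mathbb R)$, and $\mu$ projects to the invariant measure on the space of lattices. The function $\alpha$ is integrable for that measure, by Siegel's mean value theorem [Si] and §2.3. Hence $f\mapsto\int\hat f\,d\mu$ is an $\mathrm{SL}_4(\mathbb R)$-invariant Radon measure on $\mathbb R^4\setminus\{0\}$, and so a multiple of Lebesgue measure.

The number of points of a translated unimodular lattice in a large ball, divided by the volume, is $O(\alpha)$ and tends to $1$. By dominated convergence the multiple is $1$. This proves (14).

**Step 4: conclusion.** By Mahler's criterion we can choose $\chi_M\in C_c(\mathcal X)$ with $0\le\chi_M\le1$ and $\chi_M=1$ where the underlying lattice has $\alpha\le M$. By (13) and equidistribution for $\hat f\chi_M$,
$$\int Z_T(r)\,\chi_M(g_r^T(\Lambda+\xi))\,\psi(r)\,dr\to\int\hat f\chi_M\,d\mu\int\psi.$$
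Let $M\to\infty$ and use (12) and (14). ∎

## 6. Proof of Theorem 1

Take $h\in C_c(\mathbb R)$, $k\in C_c(\mathbb R\setminus\{0\})$ and $\psi,\chi\in C_c(\mathbb R^2)$, all nonnegative, with $\int\chi=1$. Put
$$f(x)=h(Q(x))\,\chi(x_2,x_1)\,x_3^2\,k(x_3).$$
Then $f$ has compact support in $\{x_3\ne0\}$, and $\int f=\int h\cdot\int|z|k(z)\,dz$. By (4) and the substitution $t=y_3(r-\theta(y))$,
$$\int f(g_r^Ty)\psi(r)\,dr=T^{-2}h(Q(y))\,k(y_3/T)\int\chi(t)\,\psi(\theta(y)+t/y_3)\,dt.$$
When $k(y_3/T)\ne0$, the last integral is $\psi(\theta(y))+o(1)$ uniformly in $y$. The error vanishes unless $\theta(y)$ lies in a fixed bounded set. Proposition 7, applied with a function equal to $1$ near that set in place of $\psi$, shows that the errors sum to $o(1)$. Applying Proposition 7 to $\psi$ itself now gives
$$T^{-2}\sum_{y\in Y}h(Q(y))\,k(y_3/T)\,\psi(\theta(y))\to\int h\int|z|k(z)\,dz\int\psi.\tag{15}$$

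Let $\tau=dx/dQ$ be the Leray measure on the cone $\{Q=0\}\setminus\{0\}$. Where $z=x_3\ne0$, it equals $|x_3|^{-1}dx_1dx_2dx_3=|z|\,dz\,d\theta$. Let $m_T$ be the measure that gives mass $T^{-2}$ to $(Q(y),y/T)$ for each $y\in Y$.

For the terms in (15), $y/T$ lies within $O(T^{-2})$ of the point of the cone with coordinates $(z,\theta)=(y_3/T,\theta(y))$. Products of test functions determine vague convergence, so (15) says that
$$m_T\to\mathrm{Leb}\otimes\tau\tag{16}$$
vaguely on $\mathbb R\times\{x_3\ne0\}$. Any coordinate can be moved to the place of $x_3$ by a signed permutation preserving $Q$, and this does not affect our hypotheses. So (16) holds on $\mathbb R\times(\mathbb R^4\setminus\{0\})$.

The normalized count in Theorem 1 is $m_T\big((a,b)\times(\Omega+\xi/T)\big)$. It remains to check the origin and the boundary of $\Omega$.

By (16), there are $O(U^2)$ points $y\in Y$ with $a<Q(y)<b$ and $U/2\le\|y\|\le U$, for all $U\ge1$. Summing dyadically, the points with $\|y\|\le\eta T$ contribute $O(\eta^2+T^{-2})$ to the normalized count. This is negligible as $T\to\infty$ and then $\eta\to0$.

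The measure $\tau$ is homogeneous of degree $2$, and $\partial\Omega$ meets each open ray from the origin at most once. So $\tau(\partial\Omega)=0$. Since $\xi/T\to0$, we conclude from (16) that
$$m_T\big((a,b)\times(\Omega+\xi/T)\big)\to(b-a)\,\tau(\Omega).$$

Finally, $dy=|y_3|^{-1}dQ\,dy_1dy_2dy_3$. So (16) also holds with Lebesgue measure in place of counting measure on $Y$, and the same argument gives $\lambda_{Q,\Omega}=\tau(\Omega)$. This proves Theorem 1. ∎
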